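\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{On Covering Simple Orthogonal Polygons\\ with Orthogonally Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covering a polygon with few simple pieces is a classical task in computational
geometry. We study the case where the polygon is orthogonal and has no holes,
and every piece must be \emph{orthogonally convex}. Since the late 1980s this
problem has been known to be polynomial if the dents of the polygon point in at
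most three of the four directions. The general case remained open.

We show that the general case is \textsc{NP}-complete. We also show that it can
be approximated within $1+\eps$ in time $f(\eps)\,n^{O(1)}$, for every
$\eps>0$. The algorithm uses an auxiliary graph, as does the one that Biedl and
Mehrabi developed for guarding thin polygons. For the price of a few extra
pieces, every simple polygon behaves like a thin one, and its auxiliary graph
is planar. Both results also hold if only the boundary must be covered, and on
polygons that are $K$-thin for a constant $K$ the problem can be solved exactly
in polynomial time.
\end{abstract}

\section{Introduction}

In a polygon covering problem, we must write a given polygon as the union of as
few pieces of a prescribed shape as possible; see Keil~\cite{keil2000} for a
survey. Most such problems are hard even for polygons without holes. Covering
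with convex pieces is \textsc{NP}-hard~\cite{cr1994}, and in fact
$\exists\mathbb{R}$-complete~\cite{abrahamsen2021}.

For simple orthogonal polygons the answer depends on the shape. Covering with
rectangles is \textsc{NP}-hard~\cite{cr1994}, whereas covering with orthogonal
stars is polynomial, under both staircase visibility~\cite{mrs1990} and
rectangle visibility~\cite{worman2007,mezei2023}. This paper is about the
natural shape between rectangles and stars: orthogonally convex polygons.

\paragraph{Definitions and Model.}
Let $P$ be a simple orthogonal polygon with $n$ vertices. A \emph{piece} is an
orthogonal polygon inside $P$ that meets every horizontal and every vertical
line in a connected (possibly empty) set. The \emph{OCCover problem} asks for a
smallest set of pieces whose union is $P$. We write $\OPT$ for its size. A
\emph{dent} is an edge of $P$ with two reflex endpoints. A simple orthogonal
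polygon is orthogonally convex if and only if it has no dent.

A path is \emph{monotone} if it is weakly monotone in both coordinates. Two
points are \emph{compatible} if a monotone path in the interior of $P$ joins
them. The following is folklore; Appendix~\ref{apx} has a proof.

\begin{observation}\label{obs:mono}
Any two points in the interior of a piece are compatible.
\end{observation}

Extend the horizontal edge at every reflex vertex into $P$ until it meets the
boundary. These \emph{chords} cut $P$ into rectangles, which we call
\emph{rows}. Vertical chords define \emph{columns} in the same way. A
\emph{pixel} is an intersection of a row and a column that has positive area,
and the \emph{dual graph} joins pixels that share a side. As in~\cite{bm2016},
$P$ is \emph{thin} if all pixel corners lie on its boundary, and
\emph{$K$-thin} if the dual graph has no induced $(K+1)\times(K+1)$-grid.

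\paragraph{Related Results.}
Keil~\cite{keil1986} solved OCCover in 1986 for horizontally convex polygons.
Reckhow and Culberson~\cite{rc1987,cr1989} classified polygons by the
directions of their dents. They gave polynomial algorithms for polygons with at
most three dent directions, and for a restricted class with four. Motwani,
Raghunathan and Saran~\cite{mrs1989} showed that the visibility graph is
perfect for three directions, and that it need not be perfect for four. Bremner
and Shermer~\cite{bremner2000} extended the perfect-graph approach to other
sets of orientations.

These papers leave general simple polygons open, and to our knowledge the
question has not been resolved since. Nor do we know of any approximation
better than the factor $4$ that one gets by making one cut at each dent (see
Lemma~\ref{lem:dents}). For rectangles as pieces,
Franzblau~\cite{franzblau1989} gave a $2$-approximation in simple polygons, and
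Basu Roy~\cite{basuroy2025} studied local search for covering the boundary.

Biedl and Mehrabi~\cite{bm2016} considered a different problem, $r$-guarding,
and solved it in linear time in thin simple polygons. Their key idea is to
avoid the dense visibility graph. They keep constantly many points per pixel
and record coverage in an auxiliary graph, whose hubs are connected regions of
the polygon. When the polygon is thin, this graph inherits a decomposition with
small separators from the polygon.

\paragraph{Our Results.}
We settle both the complexity and the approximability of OCCover. In
Section~\ref{sec:np} we show that it is \textsc{NP}-complete on simple
polygons. Since $\OPT\le n$, there is then no fully polynomial approximation
scheme unless $\textsc{P}=\textsc{NP}$. In Section~\ref{sec:ptas} we give an
approximation scheme with run-time $f(\eps)\,n^{O(1)}$.
Section~\ref{sec:general} treats boundary covers and $K$-thin polygons.

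The scheme, like~\cite{bm2016}, uses an auxiliary graph, but for polygons that are not
thin. We merge rows, and also columns, into connected clusters. The cells of
the resulting coarse pixelation that avoid the boundary can be covered with
$O(\eps\,\OPT)$ pieces. What remains is thin, in the sense that every cell
touches the boundary. Its auxiliary graph is planar and can be cut into blocks
of constant size. One piece may still serve up to four distant blocks, and we
coordinate these with a linear program that has few coupling constraints.

Besides~\cite{bm2016} and the dent diagrams of~\cite{cr1989}, we use several
standard tools: tree clustering~\cite{frederickson1997}, planar
separators~\cite{lt1980}, an averaging argument in the style of
Baker~\cite{baker1994}, and the rounding of basic solutions of a configuration
LP~\cite{kk1982}. Drawing two families of chords on opposite sides of a circle
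to obtain a planar graph goes back at least to de
Fraysseix~\cite{fraysseix1981}.

\section{NP-hardness}\label{sec:np}

We reduce from Vertex Cover~\cite{karp1972}. Let $G$ be a graph with vertices
$1,\dots,\nu$ and edges $e_1,\dots,e_m$, where $m\ge1$, and let $k\le\nu$. We
build a spiral with small pockets in its walls. A piece that covers a pocket
pointing north cannot reach any higher elsewhere. We allow so few pieces that
each of them must cover such a pocket, and we use this to pass one bit per
vertex along the spiral.

\paragraph{Pockets.}
A \emph{finger} is a $1\times2$ rectangle attached to the outside of a wall
along a short side, its \emph{mouth}. A \emph{hook} is a finger with a unit
square attached to one side of its outer half. Both are called \emph{pockets}.
A finger has one \emph{direction}, the one in which it points. A hook has two:
that of its finger and that of the added square. The \emph{tip} of a finger is
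its outer half, and the tip of a hook is the added square.

Given a cover, fix a point in the interior of every tip that is not on the
boundary of any piece. A piece \emph{takes} a pocket if it contains this point.
To leave a pocket, a path from its tip must move against each direction of the
pocket. Observation~\ref{obs:mono} hence gives:

\begin{observation}\label{obs:pocket}
Suppose a piece takes two pockets $a$ and $a'$, and $a$ has direction north.
Then the point of $a'$ is strictly lower than the point of $a$, and a path in
the interior of $P$ leads from $a$ to $a'$ without moving north. The same holds
for the other directions. In particular, $a$ and $a'$ have no direction in
common.
\end{observation}

\paragraph{The spiral.}
The polygon consists of \emph{corridors} $0,\dots,2m$ of a common width $H$,
joined by right turns. Corridor $i$ begins with an $H\times H$ square $K_i$ and
ends with a square $K_{i+1}$, which it shares with the next corridor. The last
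corridor has length $4H$, and each earlier one is $3H$ longer than its
successor, so the spiral does not touch itself.

We describe corridor $i$ in its own \emph{frame}, rotated so that $K_i$ is on
the left and $K_{i+1}$ is on the right. Both neighbouring corridors then leave
it through its bottom side, the \emph{floor}; see Figure~\ref{fig:corridor}.
North and east in frame $i$ are west and north in frame $i+1$.

For $0\le i\le 2m$, we cut a staircase off the outer corner of $K_i$, within
the outer quarter of the square. We call the new wall \emph{stair $i$}. It is
at the upper left in frame $i$, and at the upper right in frame $i-1$. Its
pockets sit on different steps, and their fingers point north in frame $i$,
hence east in frame $i-1$. Nothing is cut off $K_{2m+1}$, and stair $2m+1$ is
simply the upper half of its right side in frame $2m$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.74,pk/.style={line width=2.2pt},font=\small]
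\fill[gray!15] (0,-1)--(0,2.6)--(0.8,2.6)--(0.8,3.6)--(1.8,3.6)--(1.8,4.5)
 --(2.5,4.5)--(2.5,5)--(13.6,5)--(13.6,3.7)--(14.5,3.7)--(14.5,2.8)--(15.3,2.8)
 --(15.3,1.7)--(16,1.7)--(16,-1)--(11,-1)--(11,0)--(5,0)--(5,-1)--cycle;
\draw (0,-1)--(0,2.6)--(0.8,2.6)--(0.8,3.6)--(1.8,3.6)--(1.8,4.5)
 --(2.5,4.5)--(2.5,5)--(13.6,5)--(13.6,3.7)--(14.5,3.7)--(14.5,2.8)--(15.3,2.8)
 --(15.3,1.7)--(16,1.7)--(16,-1);
\draw (5,-1)--(5,0)--(11,0)--(11,-1);
\draw[dashed] (0,0)--(5,0) (11,0)--(16,0);
\draw[dotted] (5,0)--(5,5) (11,0)--(11,5);
\node at (2.7,1.4) {$K_i$}; \node at (13.2,1.4) {$K_{i+1}$};
\draw[pk] (0.4,2.6)--(0.4,3.1);               \node at (-0.1,3.2) {$l^i_v$};
\draw[pk] (1.45,3.6)--(1.45,4.05)--(1.1,4.05);\node at (0.7,4.3) {$g^i_v$};
\draw[pk] (2.15,4.5)--(2.15,5);               \node at (1.8,5.4) {$h^i_v$};
\draw[pk] (13.6,4.1)--(14.1,4.1);             \node at (14.8,4.4) {$l^{i+1}_v$};
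\draw[pk] (14.5,3.15)--(15,3.15);             \node at (15.8,3.4) {$h^{i+1}_v$};
\draw[pk] (15.3,2.25)--(15.75,2.25)--(15.75,1.95); \node at (16.3,2.3) {$d^i_v$};
\draw[pk] (12.5,5)--(12.5,5.45)--(12.85,5.45);\node at (12.1,5.5) {$t_i$};
\draw[pk] (0,1.6)--(-0.45,1.6)--(-0.45,1.95); \node at (-1.15,1.8) {$t_{i-1}$};
\draw[pk] (0,0.06)--(-0.45,0.06)--(-0.45,-0.3);
\draw[pk] (0,0.9)--(-0.45,0.9)--(-0.45,0.55); \node at (-1.35,0.3) {bases};
\draw[pk] (8,0)--(8,-0.5);                    \node at (8.8,-0.45) {base};
\end{tikzpicture}
\caption{An even corridor $i>0$ in its own frame (not to scale). Pockets are
drawn bold. Only the block of one vertex $v\in X_i$ is shown.}
\label{fig:corridor}
\end{figure}

Let $X_0=\{1,\dots,\nu\}$, let $X_{2j}$ consist of the two ends of $e_j$, and
let $X_i=\emptyset$ for odd $i$. Put $b_0=k$, and $b_i=1$ for even $i>0$. We
attach the following pockets. All directions refer to frame $i$.
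\begin{itemize}
\item For every vertex $v$, stair $i$ carries two fingers $h^i_v$ and $l^i_v$,
called \emph{signals}. We omit $h^0_v$ and $l^{2m+1}_v$.
\item For every $v\in X_i$, there is a hook $g^i_v$ on stair $i$ with
directions north and west, and a hook $d^i_v$ on stair $i+1$ with directions
east and south.
\item A hook $t_i$ with directions north and east sits on the left half of the
top side of $K_{i+1}$. For $i=2m$ it sits at the right end of that side
instead.
\item Corridor $i$ has $\nu+1$ \emph{bases}. If $i$ is odd, all of them are
\emph{floor fingers}, which point south from the floor between $K_i$ and
$K_{i+1}$. If $i$ is even, only $b_i$ of them are floor fingers. The others are
hooks with directions west and south on the lower half of the left side of
$K_i$. The mouth of the lowest one starts at the floor.
\end{itemize}

We call $h^i_v,l^i_v,g^i_v$ the \emph{supplies} of corridor $i$, and
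$h^{i+1}_v,l^{i+1}_v,d^i_v$ its \emph{demands}. Sorted from top to bottom in
frame $i$, they form one \emph{block} per vertex. The blocks come in the order
$1,\dots,\nu$ if $i$ is even, and in the reverse order if $i$ is odd. Within
the block of $v$, the order from top to bottom is as follows (omitted signals
are skipped):
\begin{equation}\label{eq:order}
\begin{array}{ll}
h^i_v,\ l^{i+1}_v,\ l^i_v,\ h^{i+1}_v & \text{if } v\notin X_i,\\[3pt]
h^i_v,\ l^{i+1}_v,\ g^i_v,\ h^{i+1}_v,\ l^i_v,\ d^i_v & \text{if } v\in X_i \text{ and } i>0,\\[3pt]
g^0_v,\ l^{1}_v,\ l^0_v,\ h^{1}_v,\ d^0_v & \text{if } i=0.
\end{array}
\end{equation}
Corridors $i-1$ and $i$ prescribe opposite orders for the signals of stair $i$,
as a staircase requires. Moreover, the $x$- and $y$-coordinates of the steps
can be chosen independently. So all these orders can be realized with integer
coordinates and $H=O(\nu)$, such that consecutive heights differ by at least
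$10$ and different pockets do not touch. The result is a simple orthogonal
polygon $P$ of polynomial size.

The \emph{anchors} of corridor $i$ are its bases and the hooks $d^i_v$. With
$x=\sum_i|X_i|$, the total number of anchors is
\[
M=(2m+1)(\nu+1)+x .
\]

\begin{lemma}\label{lem:yes}
If $G$ has a vertex cover $C$ with $|C|\le k$, then $P$ can be covered with $M$
pieces.
\end{lemma}
\begin{proof}
For each $v$, give corridor $i$ the supply $h^i_v$ if $v\in C$ and $i>0$, and
the supply $l^i_v$ otherwise. Give it the demand $l^{i+1}_v$ if $v\in C$ and
$i<2m$, and the demand $h^{i+1}_v$ otherwise. Every signal thus goes to exactly
one corridor.

Call $v\in X_i$ \emph{special} if $i=0$ and $v\in C$, or if $i>0$ and
$v\notin C$. An even corridor $i$ has at most $b_i$ special vertices. For a
special vertex, pair $g^i_v$ with the signal demand, and pair the signal supply
with $d^i_v$. For any other vertex, pair the two signals, and pair $g^i_v$ with
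$d^i_v$ if these exist. By~\eqref{eq:order}, the supply of each pair lies above
its demand.

Now distribute the bases. The hook $t_i$ gets the lowest base hook if $i$ is
even, and any base if $i$ is odd. Each of the $\nu$ pairs with a signal demand
gets one of the other bases, and it gets a floor finger if it contains some
$g^i_v$. This partitions the pockets into $M$ groups, and no two pockets of a
group share a direction.

For a group of corridor $i$, let $R$ be the bounding box of its mouths. If no
pocket of the group has direction west, extend $R$ to the left side of $K_i$.
For every direction of a pocket in the group, its mouth touches the side of $R$
that faces this direction. The corridor (without its pockets) is orthogonally
convex. Hence its intersection with $R$, together with the pockets of the
group, is a piece.

These pieces cover all pockets. The piece of $t_i$ covers all of corridor $i$
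to the left of $K_{i+1}$, and for $i=2m$ it covers $K_{2m+1}$ as well. So $P$
is covered.
\end{proof}

For the converse, fix a cover of $P$ with at most $M$ pieces.

\begin{lemma}\label{lem:tight}
Every piece takes exactly one anchor; we say that it \emph{belongs} to the
corridor of this anchor. Every signal is taken by exactly one piece. One piece
of corridor $i$ takes $t_i$, and each of its other pieces takes exactly one
supply and one demand of corridor $i$. Together they take all $g^i_v$, exactly
$\nu$ signal supplies, and exactly $\nu$ signal demands.
\end{lemma}
\begin{proof}
An anchor of corridor $i$ has direction south in frame $i$. A monotone path
from its tip enters the corridor and can never leave through the floor. So a
piece that takes this anchor takes only pockets whose mouth lies on corridor
$i$.

Two anchors of one corridor share a direction. Two anchors of different
corridors could only be in one piece if each had its mouth on the corridor of
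the other. Then the corridors would be consecutive, so one of them would be
odd. But the anchors of an odd corridor are floor fingers, which lie on no
other corridor. Thus the $M$ anchors need $M$ different pieces, and each piece
takes exactly one.

Give each piece a north \emph{slot} and an east slot, in the frame of its
corridor. A pocket taken by the piece \emph{fills} the slots of its directions.
By Observation~\ref{obs:pocket}, no slot is filled twice. We have the following
cases.
\begin{itemize}
\item A signal fills one slot, and so does a hook $d^i_v$.
\item A hook $g^i_v$ fills one slot in a piece of corridor $i$, but both slots
in a piece of corridor $i-1$.
\item The hook $t_i$ fills both slots in a piece of corridor $i$. In a piece of
corridor $i+1$ it fills the north slot and \emph{blocks} the east slot, because
all pockets on that corridor with direction east lie above it.
\end{itemize}
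There are $2\nu(2m+1)$ signals, so these pockets fill or block at least
$2\nu(2m+1)+2x+2(2m+1)=2M$ slots. This is the total number of slots. Therefore
each of these pockets is taken exactly once, each $g^i_v$ is taken in corridor
$i$, and every slot is filled or blocked.

We finish by induction on $i$. Corridor $i-1$, if it exists, takes $t_{i-1}$
and $\nu$ of the $2\nu$ signals of stair $i$. So no slot of corridor $i$ is
blocked, and exactly $\nu$ signal supplies are left for it; the latter also
holds for $i=0$. Its $\nu+|X_i|+1$ north slots can then only be filled by these
signals, the hooks $g^i_v$, and $t_i$. So it takes all of them. Of its east
slots, one is filled by $t_i$ and $|X_i|$ are filled by the hooks $d^i_v$. The
other $\nu$ must be filled by signals of stair $i+1$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Corridor $i$ takes exactly one signal supply and one signal demand from each
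block. The supply and the demand of any piece lie in the same block.
\end{lemma}
\begin{proof}
Fix $j$ and consider the blocks of the vertices $1,\dots,j$. Say that corridor
$i$ takes $j+p_i$ signal supplies and $j+r_i$ signal demands from them. Then
$p_0=0$ and $r_{2m}=0$. Also $p_{i+1}=-r_i$ for $i<2m$, since these blocks have
$2j$ signals on stair $i+1$.

In every piece the supply lies above the demand. So from any set of topmost
blocks, corridor $i$ takes at least as many supplies as demands. The hooks
$g^i_v$ and $d^i_v$ cancel in this count. For even $i$ this gives $p_i\ge r_i$.
For odd $i$ we apply it to the blocks of $j+1,\dots,\nu$. Since both totals are
$\nu$, we get $p_i\le r_i$. Hence
\[
0=p_0\ \ge\ -p_1\ \ge\ p_2\ \ge\ -p_3\ \ge\ \cdots\ \ge\ p_{2m}\ \ge\ r_{2m}=0,
\]
and all these numbers vanish. As $j$ was arbitrary, the first claim follows.

So corridor $i$ takes equally many supplies and demands from each block. The
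demands of its top block need supplies from that block and use them up. The
second claim follows by continuing downwards.
\end{proof}

\begin{lemma}\label{lem:no}
If $P$ can be covered with $M$ pieces, then $G$ has a vertex cover of size at
most $k$.
\end{lemma}
\begin{proof}
For $1\le i\le 2m$, let $C_i$ be the set of vertices $v$ for which corridor $i$
takes $h^i_v$. By Lemma~\ref{lem:blocks}, this happens exactly if corridor
$i-1$ takes $l^i_v$. For $i>0$, the only supply above $l^{i+1}_v$ in its block
is $h^i_v$. So $C_1\supseteq C_2\supseteq\dots\supseteq C_{2m}$.

Consider a piece that takes $g^i_v$ and a signal demand. Its anchor has neither
direction west nor direction east, so it is a floor finger. Thus corridor $i$
has at most $b_i$ such pieces.

If $v\in C_1$, then corridor $0$ takes $l^1_v$, and the only supply above it in
its block is $g^0_v$. Hence $|C_1|\le k$. Now let $i=2j>0$ and
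$v\in X_i\setminus C_i$. The two supplies taken from the block of $v$ are
$g^i_v$ and $l^i_v$. The signal demand lies above $l^i_v$, so it is taken
together with $g^i_v$. Since $b_i=1$, at most one end of $e_j$ lies outside
$C_i$. As $C_i\subseteq C_1$, the set $C_1$ is a vertex cover.
\end{proof}

By Lemma~\ref{lem:paths} below, a cover can be described by a partition of the
pixels, so the problem is in \textsc{NP}. We have proved:

\begin{theorem}\label{thm:np}
OCCover is \textsc{NP}-complete on simple orthogonal polygons.
\end{theorem}

\section{An Approximation Scheme for Simple Polygons}\label{sec:ptas}

We now show how to get within a factor $1+\eps$ of the optimum. We first
describe pieces by paths in two trees of size $O(\OPT)$. We then cluster the
trees, define the auxiliary graph, and cut it into small blocks. Finally we
combine covers of the blocks into a cover of $P$.

\subsection{Simplifying the Instance}

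Every chord separates $P$. So the rows form a tree, with one edge per
horizontal chord, and we direct its edges upwards. The columns form a tree
whose edges we direct to the right. Two nodes of a tree are \emph{comparable}
if they lie on a common directed path. The next lemma is essentially
known~\cite{cr1989,mrs1989}; it is proved in Appendix~\ref{apx}.

\begin{lemma}\label{lem:paths}
For a set $X$ of points in the interiors of pixels, the following are
equivalent:
\begin{enumerate}
\item[(a)] $X$ lies in the interior of a piece.
\item[(b)] The points of $X$ are pairwise compatible.
\item[(c)] The rows that meet $X$ lie on a directed path, and so do the columns
that meet $X$.
\end{enumerate}
In this case one piece contains all pixels that meet $X$, and any two of these
pixels are joined by a monotone path in the dual graph.
\end{lemma}

Let $\Delta$ be the number of dents of $P$.

\begin{lemma}\label{lem:dents}
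$\Delta\le 4(\OPT-1)$.
\end{lemma}
\begin{proof}
A row with out-degree $r\ge1$ has exactly $r-1$ dents on its top side. In a
tree, the out-degrees minus one sum to $-1$. So the number of dents on top
sides of rows is the number of sinks minus one. A piece meets the interior of
at most one sink, so there are at most $\OPT$ sinks. The other three directions
are symmetric.
\end{proof}

It hence suffices to achieve an additive error of $O(\eps(\OPT+\Delta))$. Let
$U$ be the set of pixel centres. By Lemma~\ref{lem:paths}, $\OPT$ is the least
number of classes in a partition of $U$ into sets of pairwise compatible
points, and any such partition yields a cover of the same size.

Push every dent a tiny distance into the polygon, so that no two dents are
collinear. This does not change which points of $U$ are compatible, because
compatible centres are joined by a monotone path from centre to centre through
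adjacent pixels. From now on $P$ is the modified polygon, and only $U$ needs to
be covered.

In both trees, contract every edge whose chord does not end at an endpoint of a
dent. Call the resulting trees $T_H$ and $T_V$. Their nodes are regions of $P$,
which we call \emph{slices}.

\begin{lemma}\label{lem:slices}
The trees $T_H$ and $T_V$ have at most $2\Delta+1$ nodes each, and maximum
degree at most $4$. Every slice is a piece. Two points of $U$ are compatible if
and only if their slices are comparable in both trees.
\end{lemma}
\begin{proof}
Consider $T_H$. Each reflex vertex is an endpoint of one horizontal chord, so
at most $2\Delta$ edges survive. If a row has two or more outgoing edges, then
all their chords end at dents and survive. The same holds for incoming edges.
So a slice is a directed path of rows that can be entered only at its first row
and left only at its last. Contraction therefore preserves comparability. Since
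no two dents are collinear, all in-degrees and out-degrees are at most $2$.

Finally, a dent of a slice would be a dent of $P$, but we have cut at the
endpoints of all of those. So slices are orthogonally convex.
\end{proof}

Points of $U$ that lie in the same two slices are interchangeable, so we keep
only one of them. In the rest of this section, a piece is given by a directed
path $\pi$ in $T_H$ and a directed path $\rho$ in $T_V$. It covers the points
whose two slices lie on $\pi$ and $\rho$. The at most four end nodes of $\pi$
and $\rho$ are the \emph{ends} of the piece.

\subsection{Clusters and an Auxiliary Graph}

We use the constants
\[
\lambda=\lceil 1/\eps\rceil,\qquad q=\lambda^4,\qquad s_1=\lambda,\qquad
s_{j+1}=2^{16q}\,q\,\lambda\, s_j\quad(1\le j\le\lambda).
\]
All $O(\cdot)$-terms in the lemmas below hide absolute constants only. If
$\Delta<s_{\lambda+1}$, then $|U|$ is bounded by a function of $\eps$ and we
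use brute force. So assume $\Delta\ge s_{\lambda+1}$.

A \emph{cluster} is a subtree of $T_H$ or $T_V$; we identify it with the union
of its slices. Its \emph{portals} are the tree edges that join it to the rest
of the tree.

\begin{lemma}\label{lem:clusters}
For every \emph{level} $j=1,\dots,\lambda+1$, we can partition both trees into
$O(\Delta/s_j)$ clusters, each with at most $s_j$ nodes and at most $4$
portals, such that level $j$ refines level $j+1$.
\end{lemma}
\begin{proof}
We work from the top level down, starting with the two whole trees. Let
$N\le4\Delta+2$ be the number of nodes and $c_j$ the number of clusters of
level $j$, with $c_{\lambda+2}=2$.

While a cluster has more than $s_j$ nodes, split it at an edge that leaves at
least $s_j/4$ nodes on each side. Such an edge exists since degrees are at most
$4$. This gives at most $c_{j+1}+4N/s_j$ clusters.

Next, while a cluster has five or more portals, split it at an edge with at
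least two portals on each side. Again the degree bound guarantees such an edge.
Both parts then have at least three portals, and the sum of (number of portals
$-\,2$) is unchanged. So a cluster with $p\ge5$ portals ends up in at most
$p-2$ parts. The average number of portals was less than $2$, so the number of
clusters at most triples. Thus $c_j\le 3(c_{j+1}+4N/s_j)$, and the bound
follows because $s_{j+1}\ge 2^{16}s_j$.
\end{proof}

The \emph{auxiliary graph} $G_j$ has the clusters of level $j$ as vertices. A
cluster of $T_H$ and a cluster of $T_V$ are adjacent if they contain a common
segment of the boundary of $P$. If we regard the intersections of two clusters
as the cells of a coarse pixelation, then the edges of $G_j$ are the cells that
touch the boundary.

\begin{lemma}\label{lem:planar}
The graph $G_j$ is planar. For $j\le\lambda$, adjacent clusters of $G_j$ lie in
adjacent clusters of $G_{j+1}$.
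\end{lemma}
\begin{proof}
Divide one copy of $P$ into the clusters of $T_H$, and a second copy into the
clusters of $T_V$. Gluing the copies along their boundaries gives a map on a
sphere, and $G_j$ is a subgraph of its dual. The second claim is immediate from
the definition.
\end{proof}

The next lemma is what makes the polygon thin. It disposes of all cells that do
not touch the boundary. It also ensures that a piece matters only near its
ends, no matter how many cells it passes through.

\begin{lemma}\label{lem:thin}
For every level $j$ we can find $O(\Delta/s_j)$ pieces with the following
property. Let $u\in U$ be covered by none of them, and let $\alpha$ and $\beta$
be the level-$j$ clusters of $T_H$ and $T_V$ that contain $u$. Then $\alpha$
and $\beta$ are adjacent in $G_j$, and every piece that covers $u$ has an end
in $\alpha$ or in $\beta$.
\end{lemma}
\begin{proof}
A \emph{passage} of a cluster is a directed path in it from an incoming portal
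to an outgoing portal. Each cluster has at most four passages. We choose two
kinds of pieces.
\begin{itemize}
\item For each passage $\pi$ of a cluster of $T_H$, take $(\pi,\rho)$, where
$\rho$ is the directed path of the slices of $T_V$ that cross the chord of the
incoming portal of $\pi$.
\item For each edge of $G_j$, take all pairs of a passage of one of its
clusters and a passage of the other.
\end{itemize}
Since $G_j$ is planar, these are $O(\Delta/s_j)$ pieces.

Consider the maximal vertical segment through $u$ inside $\alpha$. If both its
endpoints were on chords of portals, then a piece of the first kind would cover
$u$. So one endpoint lies on the boundary of $P$. Near this endpoint, the
boundary belongs to $\alpha$ and also to the column of $u$, hence to $\beta$.
So $\alpha$ and $\beta$ are adjacent.

Now let $(\pi,\rho)$ cover $u$. If it had no end in $\alpha$ or $\beta$, then
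$\pi\cap\alpha$ and $\rho\cap\beta$ would be passages, and a piece of the
second kind would cover $u$.
\end{proof}

\subsection{Constructing a Decomposition}

Lipton and Tarjan~\cite{lt1980} showed that in a planar graph with $N$ vertices
one can find, in polynomial time, $O(N/\sqrt q)$ vertices whose removal leaves
components with at most $q$ vertices each. Let $Z_j$ be such a set for $G_j$.

A cluster of level $j$ is \emph{dead} if it lies inside a cluster of $Z_i$ for
some $i\ge j$. The \emph{$j$-blocks} are the components that remain when the
dead clusters are removed from $G_j$. (They are unrelated to the blocks of
Section~\ref{sec:np}.) Each has at most $q$ clusters, and so at most $qs_j$
slices. By Lemma~\ref{lem:planar}, every $j$-block with $j\le\lambda$ lies
inside a $(j+1)$-block.

Let $\mathcal{F}_j$ consist of the pieces of Lemma~\ref{lem:thin} and all
slices of dead clusters of level $j$. Let $U_j$ be the set of points of $U$
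that $\mathcal{F}_j$ does not cover.

\begin{lemma}\label{lem:free}
We have $|\mathcal{F}_j|=O(\Delta/\lambda)$. Both slices of any point
$u\in U_j$ lie in the same $j$-block, and every piece that covers $u$ has an
end in this block.
\end{lemma}
\begin{proof}
The clusters of $Z_i$ contain $O(\Delta/(s_i\sqrt q))\cdot s_i
=O(\Delta/\lambda^2)$ slices, and there are $\lambda+1$ levels.
Lemma~\ref{lem:thin} adds $O(\Delta/s_j)=O(\Delta/\lambda)$ pieces. The two
clusters of $u$ are not dead, so the remaining claims follow from
Lemma~\ref{lem:thin}.
\end{proof}

\subsection{Combining the Blocks}

Fix $j\le\lambda$. Each $j$-block contains at most $(qs_j)^2$ points of $U_j$.
A \emph{trace} is a non-empty set of pairwise compatible points of $U_j$ in one
$j$-block. A \emph{configuration} of a $j$-block is a partition of its points
of $U_j$ into traces. We must choose one configuration per block and then merge
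the traces into few pieces. To this end we classify traces by how they look
from far away.

Let $X$ be a trace, and let $B^*$ be the $(j+1)$-block that contains it. The
\emph{type} of $X$ consists of $B^*$ and the set of all slices outside $B^*$
that are comparable with every slice of $X$ in their tree. Two traces are
\emph{compatible} if their union is pairwise compatible.

\begin{lemma}\label{lem:types}
The number $\kappa$ of types is $O(2^{16q}\Delta/s_{j+1})$. For two traces in
different $(j+1)$-blocks, compatibility depends only on their types.
\end{lemma}
\begin{proof}
Let $z$ be a slice in a cluster $\alpha$ of level $j+1$. The set of slices
outside $\alpha$ that are comparable with $z$ is determined by $\alpha$ and the
set of portals that lie on a directed path with $z$. This gives at most $16$
possibilities per cluster, and at most $16q$ for $B^*$. The type of a trace is
determined by which of them occur among its slices. So each of the
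$O(\Delta/s_{j+1})$ blocks has at most $2^{16q}$ types.

Let $X$ and $X'$ lie in different $(j+1)$-blocks. They are compatible if and
only if all slices of $X'$ belong to the set recorded in the type of $X$. So
replacing $X$ by a trace of the same type makes no difference. By symmetry, the
same is true for $X'$.
\end{proof}

A \emph{bundle} is a set of at most four types that belong to different
$(j+1)$-blocks and are pairwise compatible. If we pick at most one trace for
each type of a bundle, then by Lemmas~\ref{lem:paths} and~\ref{lem:types} a
single piece covers all of them.

Let $n_\theta(c)$ be the number of traces of type $\theta$ in configuration
$c$. The linear program $\mathrm{LP}_j$ has a variable $x_{B,c}\ge0$ for each
$j$-block $B$ and configuration $c$ of $B$, and a variable $y_\tau\ge0$ for
each bundle $\tau$:
\begin{align*}
\text{minimize}\quad & \textstyle\sum_\tau y_\tau\\
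\text{subject to}\quad & \textstyle\sum_c x_{B,c}=1
   &&\text{for every $j$-block $B$,}\\
 & \textstyle\sum_{B,c} n_\theta(c)\,x_{B,c}\le\sum_{\tau\ni\theta}y_\tau
   &&\text{for every type $\theta$.}
\end{align*}

Bundles cannot describe a piece that has two traces in the same $(j+1)$-block.
We now show that on some level such pieces are rare.

\begin{lemma}\label{lem:value}
For some $j\le\lambda$, the value of $\mathrm{LP}_j$ is at most
$(1+18/\lambda)\OPT$.
\end{lemma}
\begin{proof}
Fix an optimal cover of $U$ by pairs of paths. Call one of its pieces \emph{bad
for $j$} if two of its ends lie in different $j$-blocks but in the same
$(j+1)$-block. These two ends then share a block on all higher levels, so they
make the piece bad for no other $j$. There are at most six pairs of ends. Hence
for some $j\le\lambda$, at most $6\,\OPT/\lambda$ pieces are bad.

Assign each point of $U_j$ to one piece that covers it. By
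Lemma~\ref{lem:free}, the points assigned to a piece lie in $j$-blocks that
contain its ends. Grouped by block, they form at most four traces. In each
$j$-block, these traces form a configuration, whose variable we set to $1$.

If a piece is not bad, then its traces lie in different $(j+1)$-blocks. Their
types form a bundle, whose variable we increase by $1$. For a bad piece we use
one single-type bundle per trace. This solution is feasible, and its value is
at most $\OPT+3\cdot6\,\OPT/\lambda$.
\end{proof}

\begin{lemma}\label{lem:round}
From a basic optimal solution of $\mathrm{LP}_j$ with value $y^*$, we can
compute a cover of $U_j$ with at most $y^*+O(\Delta/\lambda)$ pieces.
\end{lemma}
\begin{proof}
A basic solution has no more non-zero variables than there are constraints.
There is one constraint per block and one per type, and every block has at
least one non-zero variable. Call a block \emph{split} if it has two or more.
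Then the number of split blocks plus the number of non-zero $y_\tau$ is at most
$\kappa$.

Cover each split block by its at most $qs_j$ slices. Every other block has one
configuration with value $1$. Create $\lceil y_\tau\rceil$ copies of each
bundle $\tau$. By the constraint for $\theta$, the traces of type $\theta$ in
these configurations can be assigned to distinct copies of bundles that contain
$\theta$. Each copy then becomes one piece.

In total we use at most $y^*+\kappa\, qs_j$ pieces. By Lemma~\ref{lem:types}
and the choice of $s_{j+1}$, we have $\kappa\,qs_j=O(\Delta/\lambda)$.
\end{proof}

\subsection{Run-time Considerations}

The algorithm solves and rounds $\mathrm{LP}_j$ for each $j\le\lambda$, adds
$\mathcal{F}_j$, and returns the smallest of the resulting covers. By
Lemmas~\ref{lem:free}, \ref{lem:value} and~\ref{lem:round}, this cover has size
at most $(1+18/\lambda)\OPT+O(\Delta/\lambda)$. By Lemma~\ref{lem:dents}, this
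is $(1+O(\eps))\OPT$. Lemma~\ref{lem:paths} turns it into a cover of the
original polygon.

The trees, clusters, auxiliary graphs and blocks can all be found in polynomial
time. A block has at most $(qs_\lambda)^2=2^{O(\lambda^5)}$ points, so its
configurations can be listed in time that depends only on $\eps$. There are
$O(n)$ types and $O(n^4)$ bundles. A basic optimal solution of a linear program
can be computed in time polynomial in its size. After rescaling $\eps$, we
obtain:

\begin{theorem}\label{thm:ptas}
For every $\eps>0$, a cover of a simple orthogonal polygon by at most
$(1+\eps)\OPT$ orthogonally convex polygons can be computed deterministically
in time $f(\eps)\,n^{O(1)}$, where $f(\eps)=2^{2^{O(1/\eps^5)}}$.
\end{theorem}

\section{Generalizations}\label{sec:general}

We give one extension of the two theorems, and one case in which the optimum
can be found exactly.

\subsection{Covering Only the Boundary}

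Suppose that the pieces need to cover only the boundary of $P$. By
Lemma~\ref{lem:paths}, this amounts to covering the pixels that have a side on
the boundary, so we let $U$ consist of their centres. Every source and every
sink of the two trees contains such a pixel. Hence Lemma~\ref{lem:dents} still
holds, and no other step of Section~\ref{sec:ptas} depends on the choice of
$U$. In Section~\ref{sec:np}, the lower bound uses only the tips of the
pockets, which are pixels with a side on the boundary.

\begin{corollary}
Theorems~\ref{thm:np} and~\ref{thm:ptas} also hold for covering the boundary of
a simple orthogonal polygon.
\end{corollary}

\subsection{Polygons That Are Already Thin}

The corridors of our reduction are wide. This cannot be avoided, because for
thin polygons we can work directly with a tree decomposition of the dual graph,
as in~\cite{bm2016}. The dynamic program below follows the colouring algorithm
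of Kobler and Rotics~\cite{kobler2003} for graphs of bounded clique-width.

\begin{theorem}\label{thm:tw}
For every fixed $w$, OCCover can be solved in polynomial time on simple
orthogonal polygons whose dual graph has treewidth at most $w$.
\end{theorem}
\begin{proof}
Compute a nice tree decomposition of width at most $w$ whose root bag is
empty~\cite{bodlaender1996}. For a node $z$, let $A_z$ be the set of pixels
that occur below $z$ but not in its bag. By Lemma~\ref{lem:paths}, two pixels
are compatible exactly if a monotone path in the dual graph joins them.

Any path that leaves $A_z$ visits the bag of $z$. So for a pixel in $A_z$, the
set of compatible pixels outside $A_z$ is determined by which bag pixels it can
reach in each of the four diagonal directions. Define the type of a pairwise
compatible set $X\subseteq A_z$ as the set of pixels outside $A_z$ that are
compatible with all of $X$. The number of types is then bounded by a function
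of $w$.

For each $z$, we store all vectors that count, by type, the classes of some
partition of $A_z$ into pairwise compatible sets. There are polynomially many
such vectors. Whenever $A_z$ changes, it is the disjoint union of two sets,
each of which is a set $A_{z'}$ or a single pixel. A partition of $A_z$ arises
from partitions of these two sets by merging some pairs of classes. As in
Lemma~\ref{lem:types}, the types of two classes determine whether they can be
merged. They also determine the type of the union. So it suffices to try all
numbers of merges for all pairs of types. At the root, the vector with the
smallest sum gives $\OPT$.
\end{proof}

Biedl and Mehrabi~\cite{bm2016} proved that the dual graph of a $K$-thin
polygon with $h$ holes has treewidth $O(K(h+1))$. With $h=0$ we get:

\begin{corollary}
For every fixed $K$, OCCover can be solved in polynomial time on simple
$K$-thin polygons.
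\end{corollary}

\section{Conclusion}

We studied how to cover a simple orthogonal polygon with the fewest
orthogonally convex polygons. The problem was known to be polynomial for three
dent directions, and we showed that it is \textsc{NP}-complete for four. We
also gave an approximation scheme, which pays a few pieces to make the polygon
thin and then decomposes a planar auxiliary graph.

Some questions remain. Our scheme is doubly exponential in a power of $1/\eps$;
can this be made singly exponential? Is the problem fixed-parameter tractable
in the thinness $K$? Finally, our algorithms rely on the rows and columns
forming trees. How well can the problem be approximated in polygons with holes?

\appendix
\section{Pieces, Monotone Paths and Directed Paths}\label{apx}

Here we prove the two basic facts about pieces that were used above.

\begin{proof}[Proof of Observation~\ref{obs:mono}]
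The interior of a piece is connected, and it meets every axis-parallel line in
an interval. Join the two points by a rectilinear path in this interior with as
few segments as possible. If the path is not monotone, then it has three
consecutive segments of which the first and the third run in opposite
directions. Say that the first is not longer than the third. The line through
its start, parallel to the middle segment, meets the third segment. The part of
this line between them lies in the interior of the piece. Using it as a
shortcut saves a segment, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Observation~\ref{obs:mono} shows that (a) implies (b).

Assume (b). A monotone path crosses horizontal chords in one direction only, so
the rows that meet $X$ are pairwise comparable. Pairwise comparable nodes of a
directed tree lie on a directed path. The same holds for the columns, which
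gives (c).

Assume (c), with directed paths $\pi$ of rows and $\rho$ of columns. Let $Q$ be
the union of all pixels whose row is on $\pi$ and whose column is on $\rho$.
The rows of $\pi$ lie at different heights. The columns that cross one row form
a path in the column tree, and this path meets $\rho$ in a subpath. So the
pixels of $Q$ at any one height form an interval. The same holds vertically.

It remains to show that $Q$ is connected. Take a shortest path in the dual
graph between two pixels of $Q$. It cannot leave a row and return to it later.
Indeed, the straight route within the row crosses only vertical chords that
separate its two ends, each of them once. Every other route must cross these
chords too, so a route that leaves the row is longer. Hence the rows visited by
the path form a simple path in the row tree, which must be a subpath of $\pi$.
Likewise its columns form a subpath of $\rho$. So the path stays in $Q$ and is
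monotone. Therefore $Q$ is a piece that contains all pixels meeting $X$. This
proves (a) and the last sentence of the lemma.
\end{proof}

\end{document}
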